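# Sonic–supersonic flows in a straight divergent nozzle: a complete characterization of the admissible inlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Wang and Zhang constructed a global sonic–supersonic potential flow in a two-dimensional straight divergent nozzle when the sonic inlet is a small $C^4$ perturbation of a circular arc. We remove the smallness, smoothness and compatibility assumptions. For an arbitrary Lipschitz inlet, a shock-free flow without vacuum exists if and only if the inlet is convex and its corners satisfy an explicit angle condition. The flow is then global and unique, and its angle depends on the inlet angle with Lipschitz constant one in $L^2$. For smooth inlets of positive curvature we obtain the sharp downstream rates. We also compute the far field and show that, for all but countably many opening angles, it determines the inlet.

## 1. The problem and the results

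### 1.1 Setting

Fix $\gamma>1$. The density and Mach number at speed $q$ are
$$\rho=\Big(1-\frac{\gamma-1}{2}q^2\Big)^{1/(\gamma-1)},\qquad M^2=q^2\rho^{1-\gamma}.$$
The sonic speed is $q_*=\sqrt{2/(\gamma+1)}$ and the vacuum speed is $\hat q=\sqrt{2/(\gamma-1)}$. Put $j_*=q_*\rho(q_*)$.

We identify the physical plane with $\mathbb C$ and write $z=z_1+iz_2$. The inlet is a Lipschitz graph $\Gamma=\{z_1=g(z_2):y_-\le z_2\le y_+\}$. The walls are the half-lines leaving its upper and lower endpoints in the directions $e^{i\alpha}$ and $e^{-i\alpha}$, where $0<\alpha<\pi/2$. Extend $g$ to $\mathbb R$ so that its graph contains the walls. The nozzle is $\Omega=\{z_1>g(z_2)\}$. We seek a potential flow that is tangent to the walls, sonic on $\Gamma$ and normal to $\Gamma$.

Parametrize $\Gamma$ upwards as $z_0(x)$, $0\le x\le m$, where $x$ is $j_*$ times arc length. Then
$$z_0'(x)=ie^{i\Theta(x)}/j_*,\qquad \Theta=-\arctan g',$$
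and $e^{i\Theta}$ is the inward normal.

Define functions $v,S,\nu$ of $q\in[q_*,\hat q)$, vanishing at $q_*$, by
$$dv=\frac{M^2-1}{\rho q}\,dq,\qquad dS=\frac{\rho}{q}\,dq,\qquad d\nu=\frac{\sqrt{M^2-1}}{q}\,dq .$$
Each can serve as the state variable. The function $v$ has range $[0,\infty)$. The Prandtl–Meyer angle $\nu$ has range $[0,\bar\nu)$, where
$$\bar\nu=\frac\pi2\Big(\sqrt{\tfrac{\gamma+1}{\gamma-1}}-1\Big).$$
With $c=\rho/\sqrt{M^2-1}$ we have $d\nu=c\,dv$ and $dS=c^2dv$.

Let $t$ be the potential, $x$ the stream function and $qe^{i\theta}$ the velocity. Then
$$dz=\frac{e^{i\theta}}{q}\Big(dt+\frac{i}{\rho}\,dx\Big).\tag{1}$$
For locally Lipschitz $(\theta,q)$, separating real and imaginary parts shows that this form is closed exactly when $v_t=\theta_x$ and $\theta_t=S_x$. The problem in the potential plane is therefore
$$v_t=\theta_x,\quad \theta_t=S_x,\qquad \theta(t,0)=-\alpha,\quad\theta(t,m)=\alpha,\qquad(\theta,v)|_{t=0}=(\Theta,0).\tag{2}$$
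Its characteristic speeds $\pm c$ are infinite at the inlet.

**Definition.** A *solution on $(0,T)$* is a locally Lipschitz pair $(\theta,q)$ on $(0,T)\times[0,m]$, with $q_*\le q<\hat q$, that satisfies the equations in (2) almost everywhere and the wall conditions. We also require that $(\theta,v)$ is bounded near $t=0$ and tends to $(\Theta,0)$ in $L^1(0,m)$ as $t\to0$.

We always extend $\Theta$ to $\mathbb R$ by the reflections
$$\Theta(-x)=-2\alpha-\Theta(x),\qquad \Theta(2m-x)=2\alpha-\Theta(x).$$
We extend $\theta$ in the same way, and $q$ evenly. The extension is locally Lipschitz and solves the equations on $(0,T)\times\mathbb R$.

**Definition.** The inlet is *admissible* if the extended $\Theta$ agrees a.e. with a nondecreasing function all of whose jumps are smaller than $2\bar\nu$.

Geometrically, admissibility means three things:

- $g$ is concave on $[y_-,y_+]$, so the inlet is convex;
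- the angles of $\Omega$ at the endpoints of $\Gamma$ lie in $[\pi/2,\pi/2+\bar\nu)$;
- its angles at the other corners of $\Gamma$ are smaller than $\pi+2\bar\nu$.

The circular arc, which gives the radial flow, corresponds to $\Theta(x)=-\alpha+2\alpha x/m$.

### 1.2 Previous results

Bers [1] continued a flow locally across a sonic curve without exceptional points, in the absence of walls. Wang and Xin [10] found a necessary and sufficient condition for a global smooth flow in a straight nozzle when the inlet is $C^2$ and the incoming flow is *strictly supersonic*. Lai [7] and Wang [9] constructed global sonic–supersonic flows in certain expanding nozzles. To my knowledge, those two works concern straight sonic inlets and allow curved walls.

For problem (2), the best result I know is that of Qian, Wang and Zhang [8], whose unknown is $Q=-v$. They assume that:

- $g\in C^4$;
- $\Gamma$ meets the walls orthogonally, at distance $R_0$ from the vertex;
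- the derivative of the curvature vanishes at both ends;
- $\sigma=\|\sin\Theta-z_2/R_0\|_{C^3}$ is sufficiently small, the norm being taken in the variable $z_2$.

They prove that a global $C^{1,1}_{\rm loc}$ solution exists close to the radial one. They prove uniqueness among solutions that obey their first-order $O(\sigma)$ estimates.

### 1.3 New results

Write $r=\theta+\nu$ and $s=\theta-\nu$, and set
$$R(\tilde v,v)=\int_v^{\tilde v}\big(S(w)-S(v)\big)\,dw\ \ge 0 .$$

**Theorem 1.** *For $\Theta\in L^\infty(0,m)$ the following are equivalent:*

- *(a) problem (2) has a solution on some interval $(0,T)$;*
- *(b) $\Theta$ is admissible;*
- *(c) problem (2) has a solution on $(0,\infty)$.*

*In that case the solution is unique on every interval $(0,T)$ and has the following properties.*

*(i) With $C_0=m(1+\bar\nu/(2\alpha))$, and a constant $C_1$ depending on the inlet,*
$$0\le r_t=c\,r_x\le\frac1t,\qquad 0\le -s_t=c\,s_x\le\frac1t,\qquad c\le\frac{C_0}{t},\qquad v\le C_1(1+t).$$
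*In particular, for $t>0$ the flow is strictly supersonic and has no vacuum.*

*(ii) If the extended $\Theta$ is continuous at $x_0$, then $(\theta,v)\to(\Theta(x_0),0)$ as $(t,x)\to(0,x_0)$.*

*(iii) If $k_1\le\Theta'\le k_2$ on $\mathbb R$ in the sense of distributions, where $0\le k_1\le k_2\le\infty$, then $r_x,s_x,v_t\in[k_1,k_2]$.*

*(iv) For two admissible inlets with the same $m$ and $\alpha$, and for every $t>0$,*
$$\int_0^m\Big(|\tilde\theta-\theta|^2+2R(\tilde v,v)\Big)(t,x)\,dx\le\int_0^m|\tilde\Theta-\Theta|^2\,dx .\tag{3}$$

Thus the curvature of the inlet may vanish, be unbounded, or be a singular measure.

In the physical plane, a *flow* is a Lipschitz function $\Phi$ on $\overline\Omega$ with these properties:

- **(F1)** $\nabla\Phi$ is locally Lipschitz on $\overline\Omega\setminus\Gamma$ and tangent to the walls, $q_*\le|\nabla\Phi|\le\hat q$, and $\operatorname{div}(\rho\nabla\Phi)=0$ in $\Omega$ in the sense of distributions.
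- **(F2)** $\Phi=0$ on $\Gamma$, and $\nabla\Phi$ has the limit $q_*e^{i\Theta}$ at almost every point of $\Gamma$.
- **(F3)** In some neighbourhood of $\Gamma$, $\partial_1\Phi>0$ and $\sup|\nabla\Phi|<\hat q$.

Condition (F3) follows from (F2) when $\Phi\in C^1(\overline\Omega)$.

**Theorem 2.** *A flow exists if and only if the inlet is admissible. It is unique, and it satisfies $q_*<|\nabla\Phi|<\hat q$ on $\overline\Omega\setminus\Gamma$.*

*In particular, a $C^1$ inlet meeting the walls orthogonally carries a flow if and only if it is convex, and then $\Phi\in C^1(\overline\Omega)$.*

**Theorem 3.** *Suppose the extended $\Theta$ is $C^3$, with $0<k_1\le\Theta'\le k_2$ and $\delta:=\|\Theta''\|_\infty+\|\Theta'''\|_\infty\le\bar\delta$. Then $v\in C^{1,1}_{\rm loc}([0,\infty)\times[0,m])$, $k_1t\le v\le k_2t$, and for all $t>0$*
$$|v_x|+|v_{xx}|\le C\delta t,\qquad |v_{tx}|\le C\delta,\qquad|v_{tt}|\le C\delta\,t^{1/2}(1+t)^{-\gamma-1/2}.$$
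*Here $C=C(\gamma,k_1,k_2,\bar\delta)$, and no smallness is assumed.*

Let $F(\theta)=\sup\{x:\Theta(x)<\theta\}$ be the generalized inverse of the extended $\Theta$.

**Theorem 4.** *There are an even probability measure $K$ on $[-\bar\nu,\bar\nu]$ and an at most countable set $E\subset(0,\pi/2)$, both depending only on $\gamma$, with the following properties.*

*(i) For every admissible inlet, $\theta(t,\cdot)$ converges uniformly as $t\to\infty$. The limit $\Theta_\infty$ is the generalized inverse of $K*F$.*

*(ii) If $\alpha\notin E$, then $\Theta_\infty$ determines $\Theta$. In particular, only the circular arc produces the far field of the radial flow.*

*(iii) Let $\alpha\notin E$, and let the inlet be as in Theorem 3 but not the circular arc. Then, as $t\to\infty$, the suprema over $x$ of $|v_x|,|v_{xx}|,|v_{tx}|,|v_{tt}|$ are comparable to $t,\ t,\ 1,\ t^{-\gamma}$ respectively.*

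**Comparison with [8].** We have
$$\frac{d}{dx}=\frac{\cos\Theta}{j_*}\frac{d}{dz_2},\qquad \Theta'=\frac1{j_*}\frac{d\sin\Theta}{dz_2}.$$
The endpoint conditions of [8] make the extended $\Theta$ of class $C^3$. Their smallness condition gives $|\Theta'-1/(j_*R_0)|\le\sigma/j_*$ and $\delta\le C\sigma$. Hence Theorems 1(iii) and 3 contain their existence theorem with all its estimates. Four of their rates for large $t$ are improved:

| | $v_x$ | $v_{xx}$ | $v_{tx}$ | $v_{tt}$ |
|---|---|---|---|---|
| [8] | $t^{(\gamma+1)/2}$ | $t^{\gamma}$ | $t^{(\gamma-1)/2}$ | $t^{-1}$ |
| here (sharp) | $t$ | $t$ | $1$ | $t^{-\gamma}$ |

A Lipschitz weak solution $Q$ in the sense of [8], negative for $t>0$, gives a solution in our sense through $v=-Q$ and $\theta=-\alpha+\int_0^xv_t\,dx'$. So Theorem 1 also removes the a priori estimates from their uniqueness theorem.

Curved walls, and flows with shocks or subsonic regions, are not treated here.

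**Method and credits.** We use Chaplygin's hodograph linearization, as Bers did. We solve the linear system by Kac's random-telegraph representation [5], with a variable rate as in Kaplan [6]. The positivity of this representation makes the hodograph map globally invertible. It also gives bounds, including a $1/t$ bound of Lax–Oleinik type, that do not depend on the smoothness of the inlet. Uniqueness uses the relative entropy method of Dafermos and DiPerna [3, 4], with the favourable sign known for rarefaction waves [2]. No result of these papers is needed in the proofs.

## 2. An explicit solution

Put $h=c^{-1/2}$, regarded as a function of $\nu$. From $d\ln\rho=-M^2\,d\ln q$ and $d\ln M^2=(2+(\gamma-1)M^2)\,d\ln q$ we get
$$\frac{h'}{h}=\frac{(\gamma+1)M^4}{4(M^2-1)^{3/2}}\ge1 .\tag{4}$$
The inequality holds because $(1+y)^2\ge y^2+2y\ge2y^{3/2}$ for $y\ge0$. Thus $h$ is an increasing bijection from $[0,\bar\nu)$ onto $[0,\infty)$, smooth for $\nu>0$. Also $c$ is decreasing, so $S$ is an increasing concave function of $v$.

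Let $U_1,U_2,\dots$ be independent and uniformly distributed on $(0,1)$. For $0\le\nu<\bar\nu$ define
$$\tau_0=\nu,\qquad\tau_j=h^{-1}\big(h(\nu)U_1\cdots U_j\big),\qquad X_\nu=\sum_{j\ge0}(-1)^j(\tau_j-\tau_{j+1}).$$
Almost surely $\tau_j\downarrow0$, so $|X_\nu|\le\nu$. The tail of the series from index $n$ is bounded by $\tau_n$, which increases with $\nu$. Hence the series converges locally uniformly, and $X_\nu$ is almost surely continuous in $\nu$.

For $u\in C(\mathbb R)$ define the continuous functions
$$u^\pm(\theta,\nu)=\mathbb E\,u(\theta\pm X_\nu).$$

**Lemma 5.** *We have*
$$h(\nu)\,u^\pm(\theta,\nu)=\int_0^\nu h'(\tau)\,u^\mp\big(\theta\pm(\nu-\tau),\tau\big)\,d\tau .\tag{5}$$
*If $u\in C^n$ with $n\ge1$, then $u^\pm\in C^n(\mathbb R\times(0,\bar\nu))$, and*
$$\partial_\theta u^\pm=(u')^\pm,\qquad \partial_\nu u^\pm=\pm(u')^\pm+\frac{h'}{h}\,(u^\mp-u^\pm).\tag{6}$$

*Proof.* The variable $\tau_1$ has density $h'(\tau)/h(\nu)$ on $(0,\nu)$. Given $\tau_1=\tau$, the variable $X_\nu$ has the law of $\nu-\tau-X_\tau$. This proves (5).

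The first identity in (6) is differentiation under the expectation. The second follows by differentiating (5) in $\nu$. Induction using (6) gives the higher regularity. ∎

Call $F\in C^1(\mathbb R)$ a *regular profile* if $f:=F'>0$ and
$$F(-2\alpha-\theta)=-F(\theta),\qquad F(2\alpha-\theta)=2m-F(\theta).\tag{7}$$
Then $F(\theta+4\alpha)=F(\theta)+2m$, so $f$ is periodic. Write $A=f^+$ and $B=f^-$. Both take values in $[\min f,\max f]$.

**Proposition 6.** *For a regular profile, the equations*
$$x+c(\nu)\,t=\mathbb E\,F(\theta+X_\nu),\qquad x-c(\nu)\,t=\mathbb E\,F(\theta-X_\nu)\tag{8}$$
*define a $C^1$ diffeomorphism $(\theta,\nu)\mapsto(t,x)$ from $\mathbb R\times(0,\bar\nu)$ onto $(0,\infty)\times\mathbb R$. Its inverse is the reflected extension of a global solution of (2) with $\Theta=F^{-1}$. This solution satisfies*
$$r_x=\frac1A,\quad s_x=\frac1B,\quad r_t=\frac cA,\quad s_t=-\frac cB,\qquad s\le\Theta(x)\le r .\tag{9}$$

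*Proof.* We have $x=(F^++F^-)/2$ and $t=h^2(F^+-F^-)/2$. When we differentiate using (6), the terms containing $h'$ cancel, and
$$x_\theta=c\,t_\nu=\frac{A+B}{2},\qquad x_\nu=c\,t_\theta=\frac{A-B}{2}.\tag{10}$$
Equivalently,
$$dx+c\,dt=A\,dr,\qquad dx-c\,dt=B\,ds .\tag{11}$$
Since $A,B>0$, the map is a local diffeomorphism.

As $\nu\to0$ we have $t\to0$, and at fixed $\theta$ we have $t_v=(A+B)/2$. Together with $|X_\nu|\le\nu$, this gives
$$v\min f\le t\le v\max f,\qquad F(\theta-\nu)\le x\le F(\theta+\nu).\tag{12}$$
So the map is proper into $(0,\infty)\times\mathbb R$. A proper local diffeomorphism is a covering, and the target is simply connected. The map is therefore a diffeomorphism.

Now (9) follows from (11) and (12). The identities $r_t=cr_x$ and $s_t=-cs_x$ are equivalent to $v_t=\theta_x$ and $\theta_t=S_x$.

By (7), the reflections $\theta\mapsto-2\alpha-\theta$ and $\theta\mapsto2\alpha-\theta$ preserve $t$, and send $x$ to $-x$ and $2m-x$ respectively. This gives the reflection symmetry and the wall conditions. Finally, (12) shows that $(\theta,v)\to(\Theta,0)$ uniformly as $t\to0$. ∎

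## 3. Existence for every admissible inlet

The next lemma uses no pointwise bound on $f$.

**Lemma 7.** *For every regular profile,*
$$A\ge ct,\qquad B\ge ct,\qquad ct\le C_0 .\tag{13}$$
*Suppose also that, for some $0<\nu_0<\bar\nu$ and $d>0$,*
$$F(\theta+\nu_0)-F(\theta-\nu_0)\ge d\quad\text{for all }\theta.\tag{14}$$
*Then $v\le C_1(1+t)$, where $C_1$ depends only on $\gamma,\nu_0,d$.*

*Proof.* By (10), $t_\nu-t_\theta=h^2B$. Integrating gives
$$t(\theta,\nu)=\int_0^\nu h(\tau)^2B(\theta+\nu-\tau,\tau)\,d\tau .$$
By (4), $h(\tau)^2\le h(\nu)h'(\tau)$ for $\tau\le\nu$. So (5) gives $t\le h(\nu)^2A$, that is, $A\ge ct$. The proof for $B$ is symmetric. Moreover,
$$2ct=F^+-F^-\le F(\theta+\bar\nu)-F(\theta-\bar\nu)\le2m\Big(1+\frac{\bar\nu}{2\alpha}\Big).$$
This proves (13).

Now assume (14). Choose $\varepsilon>0$ with $\nu_1:=\nu_0+2\varepsilon<\bar\nu$. Apply (5) twice, use $h'/h\ge1$, and keep only the part where the inner variable $\tau'$ is less than $\varepsilon$:
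$$\begin{aligned}h(\nu_1)A(\theta,\nu_1)&\ge\int_0^\varepsilon h'(\tau')\,\mathbb E\int_{\tau'}^{\nu_1}f(\theta+\nu_1-2\tau+\tau'+X_{\tau'})\,d\tau\,d\tau'\\&=\frac12\int_0^\varepsilon h'(\tau')\,\mathbb E\big[F(\theta+\nu_1-\tau'+X_{\tau'})-F(\theta-\nu_1+\tau'+X_{\tau'})\big]\,d\tau'\\&\ge\frac12\,h(\varepsilon)\,d .\end{aligned}$$
The last step uses $|X_{\tau'}|\le\tau'\le\varepsilon$. The same bound holds for $B$. So the continuous function $\mu(\nu)=\min_\theta\min(A,B)$ satisfies
$$\mu(\nu_1)\ge a:=\frac{h(\varepsilon)\,d}{2h(\nu_1)}.$$

For $\nu\ge\nu_1$, split the integral in (5) at $\nu_1$. This gives
$$h(\nu)\mu(\nu)\ge y(\nu):=h(\nu_1)\mu(\nu_1)+\int_{\nu_1}^\nu h'\mu\,d\tau .$$
Then $y'=h'\mu\ge h'y/h$. Hence $y/h$ is nondecreasing, and $\mu\ge y/h\ge a$.

Therefore $t_v\ge a$ for $\nu\ge\nu_1$. It follows that $v\le v|_{\nu=\nu_1}+t/a$ everywhere. ∎

**Approximation.** Let the extended $\Theta$ be nondecreasing, with generalized inverse $F$. Then $F$ satisfies (7) almost everywhere. Let $\eta_n$ be even nonnegative mollifiers with shrinking supports. For $n\ge2$ put
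$$F_n=\Big(1-\frac1n\Big)\eta_n*F+\frac1nF_0,\qquad F_0(\theta)=\frac{m(\theta+\alpha)}{2\alpha}.\tag{15}$$
These are regular profiles, and $F_n\to F$ in $L^1_{\rm loc}$. By monotonicity, $\Theta_n:=F_n^{-1}$ converges to $\Theta$ at every continuity point, and hence in $L^2(0,m)$. Let $(\theta_n,v_n)$ be the solutions given by Proposition 6.

**Proof of (b)⇒(c) and of (i)–(iii) in Theorem 1.** The jumps of $\Theta$ are summable over a period. So their supremum $\ell_0$ is attained or is zero, and $\ell_0<2\bar\nu$. The function $F$ is nonconstant on every interval of length greater than $\ell_0$.

Fix $\ell_0<\ell<2\nu_0<2\bar\nu$. Modulo the period, there are finitely many intervals of length $\ell$ such that every interval of length $2\nu_0$ contains one of them. Hence $F(\theta+\nu_0)-F(\theta-\nu_0)\ge2d$ for some $d>0$ and all $\theta$. Every $F_n$ then satisfies (14).

By (9) and Lemma 7, the approximate solutions satisfy (i) uniformly in $n$. On compact subsets of $\{t>0\}$, the functions $\nu_n$ therefore stay in a compact subset of $(0,\bar\nu)$, and $(\theta_n,\nu_n)$ is uniformly bounded and uniformly Lipschitz. A subsequence converges locally uniformly. The limit is locally Lipschitz and satisfies the equations, the wall conditions and (i).

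We next check the initial condition. The approximate solutions satisfy $\int_0^mv_n\,dx=2\alpha t$ by (2), and $|\theta_n-\Theta_n|\le\nu_n$ by (9). In the limit,
$$\int_0^mv\,dx=2\alpha t,\qquad|\theta(t,x)-\Theta(x)|\le\nu(t,x)\quad\text{for a.e. }x .$$
So $v\to0$ in $L^1$ as $t\to0$. Then $\nu\to0$ in measure and, being bounded, in $L^1$. Hence $\theta\to\Theta$ in $L^1$, which proves (c).

The functions $r(t,\cdot)$ and $s(t,\cdot)$ are nondecreasing and tend to $\Theta$ in $L^1_{\rm loc}(\mathbb R)$. For $|x-x_0|<\eta$, their values at $x$ lie between their averages over $[x_0-2\eta,x_0-\eta]$ and over $[x_0+\eta,x_0+2\eta]$. Letting $t\to0$ and then $\eta\to0$ proves (ii).

Under the hypothesis of (iii), we have $1/k_2\le F'\le1/k_1$. The mean of $F'$ is $F_0'$, so $F_n'$ obeys the same bounds. By (9), $\partial_xr_n$ and $\partial_xs_n$ lie in $[k_1,k_2]$, and this passes to the limit. Finally, $v_t=(r_x+s_x)/2$. ∎

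## 4. Stability, uniqueness and necessity

**Lemma 8.** *Let $(\theta,v)$ and $(\tilde\theta,\tilde v)$ be solutions on $(0,T)$ with data $\Theta$ and $\tilde\Theta$. Assume that $v>0$ and $v_t\ge0$. Then (3) holds for $0<t<T$.*

*Proof.* The function $H=\frac12(\tilde\theta-\theta)^2+R(\tilde v,v)$ is locally Lipschitz. Write $\tilde S=S(\tilde v)$ and $S=S(v)$. Since $R_{\tilde v}=\tilde S-S$ and $R_v=-S'(v)(\tilde v-v)$, we have almost everywhere
$$\begin{aligned}H_t&=(\tilde\theta-\theta)(\tilde S-S)_x+(\tilde S-S)\tilde\theta_x-S'(v)(\tilde v-v)\theta_x\\&=\big((\tilde\theta-\theta)(\tilde S-S)\big)_x+v_t\big(\tilde S-S-S'(v)(\tilde v-v)\big).\end{aligned}$$
The last term is nonpositive, because $v_t\ge0$ and $S$ is concave. The flux vanishes on the walls, where $\tilde\theta=\theta$.

So $\int_0^mH\,dx$ is nonincreasing. Both solutions are bounded near $t=0$ and attain their data in $L^1$. Hence this integral tends to $\frac12\|\tilde\Theta-\Theta\|_{L^2}^2$ as $t\to0$. ∎

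The solution of Section 3 has $v>0$ and $v_t\ge0$. The lemma therefore proves uniqueness and (iv). The implication (c)⇒(a) is trivial, so only (a)⇒(b) remains.

**Proof of (a)⇒(b).** Let $(\tilde\theta,\tilde v)$ be a solution on $(0,T)$ with datum $\Theta$, extended by reflection.

*Monotonicity.* For $0\le\chi\in C_c^\infty(\mathbb R)$, the equation $\tilde v_t=\tilde\theta_x$ gives
$$0\le\frac1t\int\tilde v(t,x)\chi\,dx=-\frac1t\int_0^t\!\!\int\tilde\theta\chi'\,dx\,dt'\ \longrightarrow\ -\int\Theta\chi'\,dx\qquad(t\to0).$$
So the extended $\Theta$ is nondecreasing.

*Jumps.* Suppose $\Theta$ has a jump of size at least $2\bar\nu$ at $x_0$. Then $F=x_0$ on some interval $(\theta_0-\bar\nu,\theta_0+\bar\nu)$.

Fix $0<\nu_0<\bar\nu$. The profiles (15) tend to $x_0$ uniformly on $[\theta_0-\nu_0,\theta_0+\nu_0]$. By (8), the $n$-th approximate solution takes the value $(\theta,\nu)=(\theta_0,\nu_0)$ at a point $(t_n,x_n)$, and $(t_n,x_n)\to(0,x_0)$. The signs in (9) give, for $t\ge t_n$,
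$$r_n(t,x)\ge\theta_0+\nu_0\quad(x\ge x_n),\qquad s_n(t,x)\le\theta_0-\nu_0\quad(x\le x_n).$$

Fix $t\in(0,T)$. Lemma 8 shows that $\theta_n\to\tilde\theta$ in $L^2(0,m)$ and $R(\tilde v,v_n)\to0$ in $L^1(0,m)$. The function $R(\tilde v,v)$ increases strictly as $v$ moves away from $\tilde v$. So a subsequence of $(\theta_n,v_n)(t,\cdot)$ converges to $(\tilde\theta,\tilde v)(t,\cdot)$ almost everywhere, on all of $\mathbb R$ by reflection.

Hence $\tilde r\ge\theta_0+\nu_0$ for $x>x_0$, and $\tilde s\le\theta_0-\nu_0$ for $x<x_0$. By continuity, $\tilde\nu(t,x_0)\ge\nu_0$. Since $\nu_0<\bar\nu$ was arbitrary, this contradicts $\tilde q<\hat q$. Theorem 1 is proved. ∎

## 5. The physical plane: proof of Theorem 2

**Existence.** Let the inlet be admissible, and put $\Sigma=(0,\infty)\times(0,m)$. For the solution of Theorem 1, the form (1) is closed, and its coefficients are bounded on bounded sets. It therefore has a primitive $Z$ that is locally Lipschitz on $\overline\Sigma$ and $C^1$ for $t>0$, with Jacobian $1/(\rho q^2)>0$.

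Normalize $Z(0,0)=z_0(0)$. The initial condition gives $Z(0,x)=z_0(x)$. On $x=0$ we have $Z_t=e^{-i\alpha}/q$, and on $x=m$ we have $Z_t=e^{i\alpha}/q$. So $Z$ maps $\partial\Sigma$ homeomorphically onto $\partial\Omega$, preserving orientation.

Since $\theta_x\ge0$, we have $|\theta|\le\alpha$. Thus $\operatorname{Re}Z_t\ge\cos\alpha/\hat q$, and $Z$ is proper.

Take $p\notin\partial\Omega$. For large $T$, the image of the side $t=T$ lies to the right of $p$. The image of $\partial([0,T]\times[0,m])$ then winds once around $p$ if $p\in\Omega$, and zero times otherwise. Because the Jacobian is positive, this winding number equals the number of preimages of $p$. No point of $\Sigma$ maps to $\partial\Omega$, since $Z$ is open on $\Sigma$ and omits the exterior of $\Omega$. Hence $Z:\overline\Sigma\to\overline\Omega$ is a proper continuous bijection, and so a homeomorphism.

Put $(\Phi,\Psi)=Z^{-1}$. By (1), $\nabla\Phi=qe^{i\theta}$ and $\nabla\Psi=i\rho\nabla\Phi$. These gradients are bounded and $\Omega$ is a Lipschitz epigraph, so $Z^{-1}$ is Lipschitz. The second identity gives $\operatorname{div}(\rho\nabla\Phi)=0$. The remaining parts of (F1)–(F3), and the strict bounds on the speed, follow from $|\theta|\le\alpha$ and Theorem 1(i),(ii).

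For a $C^1$ inlet orthogonal to the walls, the extended $\Theta$ is continuous. Admissibility then reduces to convexity, and Theorem 1(ii) gives $\Phi\in C^1(\overline\Omega)$.

**Necessity and uniqueness.** Let $\Phi$ be any flow.

*Step 1: the stream function.* There is a Lipschitz function $\Psi$ with $\nabla\Psi=i\rho\nabla\Phi$ and $\Psi(z_0(0))=0$. By (F2), the $x$-derivative of $\Psi(z_0(x)+\varepsilon)$ tends to $1$ almost everywhere, and boundedly, as $\varepsilon\downarrow0$. Hence $\Psi(z_0(x))=x$. By tangency, $\Psi=0$ on the lower wall and $\Psi=m$ on the upper wall.

*Step 2: coordinates near the inlet.* Choose $\varepsilon$ so small that (F3) holds on $D\setminus\Gamma$, where
$$D=\{0\le z_1-g(z_2)\le\varepsilon,\ \ y_--\varepsilon\le z_2\le y_++\varepsilon\}.$$
In $D$, the function $\Phi$ increases strictly along horizontal segments and downstream along the walls. So $\Phi>0$ on $D\setminus\Gamma$. Choose $t_1>0$ smaller than the minimum of $\Phi$ on the three sides of $D$ not contained in $\partial\Omega$.

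For $0<t\le t_1$, the set $D\cap\{\Phi=t\}$ is a graph over the $z_2$-axis joining the two walls. Its tangent is $i\nabla\Phi$, so $\Psi$ increases strictly along it from $0$ to $m$. Thus $(\Phi,\Psi)$ is a homeomorphism from the compact set $D\cap\{\Phi\le t_1\}$ onto $[0,t_1]\times[0,m]$. Let $\tilde Z$ be its inverse.

*Step 3: extension along streamlines.* The field $\nabla\Phi/|\nabla\Phi|^2$ is bounded, locally Lipschitz off $\Gamma$, and tangent to the walls. Along its trajectories $\Psi$ is constant and $\Phi$ increases at unit rate, so they never return to $\Gamma$. Following these trajectories extends $\tilde Z$ continuously to $\overline\Sigma$, with $(\Phi,\Psi)\circ\tilde Z=\mathrm{id}$.

Write $\nabla\Phi\circ\tilde Z=\tilde qe^{i\tilde\theta}$ for $t>0$, with $\tilde\theta$ continuous and $|\tilde\theta|<\pi/2$ for $t\le t_1$. By continuity, $\tilde\theta$ satisfies the wall conditions for all $t>0$.

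*Step 4: comparison.* Let $T\in(t_1,\infty]$ be the first value of $t$ at which $\tilde q$ reaches $\hat q$. On $(0,T)\times(0,m)$, the map $\tilde Z$ takes values in $\Omega$ and is a local inverse of $(\Phi,\Psi)$. It therefore satisfies (1).

Consequently $\tilde Z$, and hence $(\tilde\theta,\tilde q)$, is locally Lipschitz on $(0,T)\times[0,m]$, and the equations in (2) hold. Conditions (F2) and (F3) give boundedness near $t=0$ and the initial condition.

By Theorem 1, the inlet is admissible, and $(\tilde\theta,\tilde q)$ equals the solution of that theorem on $(0,T)$. That solution has no vacuum, so $T=\infty$ by continuity. Hence $\tilde Z=Z$ and $\Phi\circ Z=t$. Since $Z$ maps onto $\overline\Omega$, this determines $\Phi$. ∎

## 6. Derivative estimates: proof of Theorem 3

Put $b=c^2$, regarded as a function of $v$. Near the sonic state, $v\asymp(q-q_*)^2\asymp(M^2-1)^2$. Near vacuum, $dv=(1-M^{-2})\,d(1/\rho)$ gives $v\sim1/\rho$. By (4), $-b'/b=(\gamma+1)M^4\rho/(M^2-1)^2$. Therefore
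$$b\asymp v^{-1/2}(1+v)^{-\gamma-1/2},\qquad|b'|\le Cb/v,\qquad v^2b\le C .\tag{16}$$

The function $F=\Theta^{-1}$ is a $C^3$ regular profile, with $1/k_2\le f\le1/k_1$ and $|f'|+|f''|\le C\delta$. By uniqueness the solution is given by (8), and by Lemma 5 it is $C^3$ for $t>0$. By (12), $k_1t\le v\le k_2t$.

Use $(\theta,v)$ as independent variables, and put
$$N=\frac{A+B}{2},\qquad P=t_\theta,\qquad J=AB=N^2-bP^2 .$$
The functions $N$ and $J$ are bounded above and below by positive constants. By (10), $x_\theta=t_v=N$ and $x_v=bP$. Equality of mixed partial derivatives gives
$$P_v=N_\theta,\qquad N_v=bP_\theta .$$
Inverting the Jacobian matrix gives
$$v_t=\frac NJ,\qquad v_x=-\frac PJ,\qquad\partial_t=\frac{N\partial_v-bP\partial_\theta}{J},\qquad\partial_x=\frac{N\partial_\theta-P\partial_v}{J}.\tag{17}$$

The first two $\theta$-derivatives of $A$ and $B$ are averages of $f'$ and $f''$. Hence $|N_\theta|+|N_{\theta\theta}|+|J_\theta|\le C\delta$. Since $t=\int_0^vN\,dv'$, it follows that
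$$|P|+|P_\theta|\le C\delta v,\qquad|P_v|\le C\delta,\qquad|N_v|\le C\delta vb .$$
By (16),
$$|J_v|=|2NN_v-b'P^2-2bPP_v|\le C\delta vb .$$
Using $v^2b\le C$, we conclude that
$$|(N/J)_\theta|+|(P/J)_v|\le C\delta,\qquad|(N/J)_v|\le C\delta vb,\qquad|(P/J)_\theta|\le C\delta v .$$
Substituting into (17) gives
$$|v_x|+|v_{xx}|\le C\delta v,\qquad|v_{tx}|\le C\delta,\qquad|v_{tt}|\le C\delta vb .$$
With $v\asymp t$ and (16), these are the stated estimates. The second derivatives stay bounded as $t\to0$, so $v$ is $C^{1,1}$ up to $t=0$. ∎

## 7. The far field: proof of Theorem 4

Let $K_\nu$ be the average of the laws of $X_\nu$ and $-X_\nu$, so that $K_\nu*u=(u^++u^-)/2$. For $u\in C^1$, (6) gives
$$\partial_\nu(K_\nu*u)=\tfrac12\big((u')^+-(u')^-\big),$$
which is bounded at each fixed $\theta$. All the $K_\nu$ are supported in $[-\bar\nu,\bar\nu]$. So they converge weakly, as $\nu\uparrow\bar\nu$, to an even probability measure $K$ on that interval.

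The function $\widehat K(\omega)=\int\cos(\omega y)\,K(dy)$ is entire and $\widehat K(0)=1$. Its zeros are therefore isolated, and the set
$$E=\Big\{\alpha\in(0,\tfrac\pi2):\ \widehat K\Big(\frac{n\pi}{2\alpha}\Big)=0\ \text{ for some integer }n\ge1\Big\}$$
is at most countable.

**(i)** Since $r_t\ge0\ge s_t$, we have $|\theta_t|\le\nu_t$. Since $c\le C_0/t$, we have $\nu\to\bar\nu$ uniformly. Thus $\theta(t,\cdot)$ converges to a continuous function $\Theta_\infty$, and
$$|\theta-\Theta_\infty|\le\bar\nu-\nu\le\bar\nu-h^{-1}\big(\sqrt{t/C_0}\big).$$
The same bound holds for the approximate solutions and their limits $\Theta_{n,\infty}$. Hence $\Theta_{n,\infty}\to\Theta_\infty$ along the subsequence of Section 3.

By (8), $x=(K_{\nu_n}*F_n)(\theta_n)$ at each point $(t,x)$. Letting $t\to\infty$ gives $\Theta_{n,\infty}=(K*F_n)^{-1}$. The monotone functions $K*F_n$ converge to $K*F$ in $L^1_{\rm loc}$. So their inverses converge almost everywhere to the generalized inverse of $K*F$, which must then equal the continuous function $\Theta_\infty$.

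**(ii)** Suppose two admissible inlets have the same $\Theta_\infty$. Then $K*(F-\tilde F)=0$ almost everywhere. The function $F-\tilde F$ has period $4\alpha$, and convolution with $K$ multiplies its $n$-th Fourier coefficient by $\widehat K(n\pi/(2\alpha))$. For $\alpha\notin E$ none of these factors vanishes, so $F=\tilde F$.

Since $K$ is even, $K*F_0=F_0$. Also $\Theta_\infty(0)=-\alpha$ and $\Theta_\infty(m)=\alpha$. So, for $\alpha\notin E$, the limit $\Theta_\infty$ is affine exactly when the inlet is the circular arc.

**(iii)** The upper bounds are Theorem 3. Since $\theta_{xx}=v_{tx}$ is bounded, $\theta(t,\cdot)\to\Theta_\infty$ in $C^1([0,m])$. Hence $v_t\to\Theta_\infty'$ and $v/t\to\Theta_\infty'$ uniformly.

By (ii), $\Theta_\infty'$ is not constant. So for large $t$ and some $a>0$,
$$\sup_x|v_{tx}|\ge a,\qquad\sup_x|v_x|\ge at,\qquad\sup_x|bv_x|\ge at^{-\gamma},$$
where the last bound uses (16). On the walls $bv_x=\theta_t=0$. The mean value theorem and the identity $v_{tt}=(bv_x)_x$ now give
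$$\sup_x|v_{xx}|\ge\frac{a\,t}{m},\qquad\sup_x|v_{tt}|\ge\frac{a\,t^{-\gamma}}{m}.\qquad∎$$
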